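\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Superexponential Decay and Finite-Dimensional Dynamics\\ for Parabolic Equations on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar parabolic equations on a compact network, with time-dependent drift, potential and Kirchhoff coefficients. We determine the topological types of networks on which a nonzero solution can decay faster than every exponential: they are those which contain two disjoint cycles. On all other networks, a Carleman estimate gives an exponential lower bound, and the dynamics on the attractor of a reaction-diffusion-advection equation is that of a Lipschitz ordinary differential equation. On the octahedron with the standard Kirchhoff conditions, we give an explicit solution which decays like $e^{-t^3/3}$, and a scalar equation with no normally hyperbolic inertial manifold.
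\end{abstract}

\section{Introduction and main results}

A nonzero solution of the heat equation in a bounded domain cannot decay faster than every exponential. Whether this remains true for equations with time-dependent coefficients is a classical question, see \cite{Lax,AN} for positive results and \cite{Miller,Meshkov} for counterexamples. The question matters for nonlinear equations: if two trajectories on an attractor approach each other faster than exponentially, then the dynamics on the attractor cannot be described by a Lipschitz system of ordinary differential equations, see \cite{EKZ}.

In one space dimension, a drift is a critical perturbation. Near an eigenvalue $k^2$, both the drift term and the spectral gaps have size $k$. For a scalar equation on an interval, superexponential decay is nevertheless excluded by Sturm's theory of zeros, see \cite{CLM}, and Romanov \cite{Rom00,Rom01} proved that the dynamics on the attractor is finite-dimensional. Kostianko and Zelik \cite{KZ1,KZ2} constructed inertial manifolds for reaction-diffusion-advection systems on an interval and for scalar equations on the circle; see also the recent work \cite{Kuk}. In \cite{KZ2}, they also found systems on the circle whose solutions decay like $e^{-\kappa t^3}$, and deduced that inertial manifolds may fail to exist for such systems.

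A scalar equation on a network lies between these cases. It satisfies the maximum principle, but the number of zeros of a solution may increase at a vertex, and the drift cannot be removed along the cycles. Well-posedness is well understood, see \cite{Below,FW}, and \cite{ADK} for time-dependent Kirchhoff conditions. However, we know of no work which decides, for large drifts, whether a network with branching vertices behaves like the interval or like a system. We solve this problem for all topological types. The answer depends neither on the presence of branching nor on the number of cycles, but only on the existence of two disjoint cycles.

The reason is the following. If no two cycles are disjoint, then every sign-changing function has a nodal domain which is a tree. On a tree the drift can be removed, and the maximum principle applies. This separates the principal eigenvalue from the others for every drift, and almost periodicity reproduces the separation at arbitrarily high frequencies. If there are two disjoint cycles, we construct a closed loop of operators along which an eigenvalue climbs through the whole spectrum.

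The rest of this section contains the setting and the statements. Section~\ref{sec:stat} deals with a family of stationary problems. Sections~\ref{sec:carl} and~\ref{sec:ex} contain the lower bound and the counterexamples respectively. The nonlinear equation is studied in Section~\ref{sec:nl}.

\subsection{Networks and function spaces}

\subsubsection{The geometry}

A network $\Gamma$ is a finite connected simple graph, with vertex set $\cV$, in which the edge $\Gamma_{ij}=\Gamma_{ji}$ joining two neighbors $i\sim j$ is a segment of length $\ell_{ij}>0$. Loops and multiple edges are covered by inserting vertices of degree two. Each edge has a reference orientation, and $\partial$ denotes the derivative in that direction. We write $\partial_ju(i)$ for the derivative of $u$ at $i$ along $\Gamma_{ij}$, in the direction of $j$. Sums over $j$ run over the neighbors of $i$. A leaf is a vertex of degree one, and we fix a possibly empty set $\cV_D$ of leaves.

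Two cycles are \emph{disjoint} if they have no common point. The graphs without two disjoint cycles were classified by Lov\'asz \cite{Lovasz}. They include the trees, the graphs in which one vertex meets all the cycles, the wheels and the graphs $K_{3,n}$. The complete graph $K_n$ is among them exactly when $n\le5$.

The \emph{octahedron} is the network with vertex set $\mathbb Z/6\mathbb Z$ and with edges $\{j,j+1\}$ and $\{j,j+2\}$, all of length one.

\subsubsection{Function spaces}

Let $V$ be the space of continuous functions on $\Gamma$ which are $H^1$ on each edge and vanish on $\cV_D$. Let $H^2_b$ be the space of functions which are $H^2$ on each edge, with no condition at the vertices. A function is called smooth if it is smooth on each closed edge.

\subsection{The boundary value problem}

We study
\begin{equation}\label{eq:lin}
\begin{cases}
Lu:=\partial_tu-\partial^2u-b(x,t)\,\partial u-c(x,t)\,u=0 &\text{in the edges},\\
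u(\cdot,t)\in V,\\
\sum_jp_{ij}(t)\,\partial_ju(i,t)=0 &\text{for } i\in\cV\setminus\cV_D,
\end{cases}
\end{equation}
where $p_{ij}>0$ and $\sum_jp_{ij}=1$. A leaf thus carries a Dirichlet condition if it is in $\cV_D$, and a Neumann condition otherwise. No symmetry is imposed on the coefficients $p_{ij}$. The standard Kirchhoff conditions correspond to $p_{ij}=1/\deg i$.

\begin{defn}
For a closed interval $J$, let $X(J)$ be the set of functions $u\in L^2_{\rm loc}(J;H^2_b)$ such that $\partial_tu\in L^2_{\rm loc}(J;L^2(\Gamma))$ and the last two conditions in \eqref{eq:lin} hold for a.e.\ $t$. A solution on $J$ is a function $u\in X(J)$ such that $Lu=0$.
\end{defn}

We also study the autonomous equation
\begin{equation}\label{eq:nl}
\partial_tu=\partial^2u+f(x,u,\partial u),
\end{equation}
with the same vertex conditions and with coefficients $p_{ij}$ independent of time.

\subsection{Assumptions and main results}

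\subsubsection{Running assumptions (H)}

The coefficients are real, and there exist a constant $M$ and a modulus of continuity $\omega$ with the following properties.
\begin{itemize}
\item[] (Drift) $|b|\le M$, and $b$ has modulus of continuity $\omega$ in $(x,t)$ on each edge.
\item[] (Potential) $c$ is measurable and $|c|\le M$.
\item[] (Kirchhoff coefficients) $p_{ij}\ge1/M$, and $p_{ij}$ has modulus of continuity $\omega$.
\end{itemize}
Coefficients given for $t\ge0$ are extended to $t\in\R$, preserving (H).

\subsubsection{The linear equation}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a network.
\begin{itemize}
\item[(i)] (Lower bound) Assume (H), and assume that $\Gamma$ does not contain two disjoint cycles. For every solution $u\not\equiv0$ of \eqref{eq:lin} on $[0,\infty)$, there exists $C$ such that
\[
\|u\|_{L^2(\Gamma\times(t,t+1))}\ge e^{-Ct}\qquad\text{for all large }t.
\]
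\item[(ii)] (Counterexample) Assume that $\Gamma$ contains two disjoint cycles. Then there is a network homeomorphic to $\Gamma$, with edges of length one and Dirichlet conditions at the leaves, on which the following holds. There exist smooth periodic coefficients $p_{ij}$, smooth coefficients $b,c$ which are bounded together with all their derivatives, a constant $\kappa>0$ and a smooth solution of \eqref{eq:lin} on $[0,\infty)$ such that
\[
\|u(\cdot,t)\|_{L^2}=\exp\big(-\kappa t^3+O(t^2)\big)\qquad\text{as }t\to\infty.
\]
\item[(iii)] (Standard conditions) On the octahedron, the conclusion of (ii) holds with $p_{ij}\equiv1/4$ and $\kappa=1/3$.
\end{itemize}
\end{thm}

Thus the exponential lower bound holds on all the networks of a given topological type if and only if this type does not contain two disjoint cycles.

\subsubsection{The nonlinear equation}

We assume that $f(x,u,q)$, $\partial_uf$ and $\partial_qf$ are continuous on each $\Gamma_{ij}\times\R^2$. Let $\mathscr S$ be a set of solutions of \eqref{eq:nl} on $\R$ which is invariant under time translations. We assume that the functions $u$ and $\partial u$, $u\in\mathscr S$, are uniformly bounded and uniformly equicontinuous on each $\Gamma_{ij}\times\R$, and we set $\mathscr A=\{u(\cdot,0):u\in\mathscr S\}$. The main example is the global attractor of a semiflow in the space of functions which are $C^1$ on each edge.

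At an equilibrium of \eqref{eq:nl}, list the eigenvalues $\mu_1,\mu_2,\dots$ of the linearized operator by nonincreasing real part, with algebraic multiplicity. We call $n\ge1$ a \emph{gap index} if
\[
\re\mu_{n+1}<\min(0,\re\mu_n)\qquad\text{at every equilibrium}.
\]
The dimension of a normally hyperbolic inertial manifold is a gap index, see \cite{MSS}.

\begin{thm}\label{thm:nl}
\leavevmode
\begin{itemize}
\item[(i)] (Reduction) Assume that $\Gamma$ does not contain two disjoint cycles. There exist a bounded linear map $P:L^2(\Gamma)\to\R^N$, a globally Lipschitz vector field $F$ on $\R^N$ and a constant $C$ such that
\[
\|u_1-u_2\|_{H^1}\le C\,|Pu_1-Pu_2|\quad\text{for }u_1,u_2\in\mathscr A,
\qquad
\frac d{dt}Pu=F(Pu)\quad\text{for }u\in\mathscr S .
\]
\item[(ii)] (Obstruction) On the octahedron with the standard Kirchhoff conditions, there is an equation \eqref{eq:nl} which has no gap index, and hence no normally hyperbolic inertial manifold. Here $f=\beta(x,u)q+g(u)$, where $\beta$ is smooth and bounded, $g$ is smooth, and $g(u)=-u$ for large $|u|$.
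\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main}(ii) concerns the topological type. We choose the lengths and the conditions at the leaves, and the coefficients $p_{ij}$ vary in time, also at vertices of degree two. Unlike in \cite{KZ2}, our $b$ and $c$ are not periodic in time. Theorem~\ref{thm:nl}(i) gives finite-dimensional dynamics in the sense of Romanov; we do not construct an inertial manifold.
\end{rem}

\section{Preliminary: a stationary problem with fluxes}\label{sec:stat}

A \emph{parameter} is a pair $\gamma=(p,\theta)$, where $p$ is a family of Kirchhoff coefficients and the \emph{fluxes} $\theta_{ij}=-\theta_{ji}$ are real numbers. We fix a compact set $\cG$ of parameters.

Let $\psi$ be a function which is $C^2$ on each edge and vanishes at the initial point of each edge. Let $\psi_{ij}$ be the value at $i$ of its restriction to $\Gamma_{ij}$, and assume that $\psi_{ji}-\psi_{ij}=\theta_{ij}$. For $k\in\mathbb C$, we consider the problem of finding $z\in H^2_b$ such that
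\begin{equation}\label{eq:stat}
\partial^2z+k^2z=g,\qquad e^{-\psi}z\in V,\qquad \sum_jp_{ij}e^{-\psi_{ij}}\partial_jz(i)=h_i\quad(i\notin\cV_D).
\end{equation}
This problem depends on $\psi$ only through $\theta$.

Fix a smooth function $\chi$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. On an edge oriented from $i$ to $j$, let $\psi_\theta(y)=\theta_{ij}\chi(y/\ell_{ij})$, where $y$ is the distance to $i$. We define
\[
A_\gamma u=-e^{-\psi_\theta}\partial^2(e^{\psi_\theta}u)
\]
for $u\in V\cap H^2_b$ satisfying the Kirchhoff conditions with coefficients $p$. Then $k^2$ is an eigenvalue of $A_\gamma$ if and only if \eqref{eq:stat} has a nonzero solution for $g=0$, $h=0$.

To handle nonsymmetric Kirchhoff coefficients, we use the weight of Achdou, Dao, Ley and Tchou \cite[Sections 1.4 and 2]{ADLT}. It is the positive function $\varphi$, affine on each edge, whose restriction to $\Gamma_{ij}$ equals $p_{ij}$ at $i$ (and $1$ if $i\in\cV_D$). For $u$ in the domain of $A_\gamma$ and $v\in V$, the vertex terms cancel in the integration by parts, so that
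\begin{equation}\label{eq:ibp}
-\int_\Gamma\varphi\,v\,\partial^2u=\int_\Gamma\varphi\,\partial u\,\partial v+\int_\Gamma\partial\varphi\,v\,\partial u .
\end{equation}

\begin{lem}\label{lem:PF}
The operator $A_\gamma$ has a compact resolvent, which depends continuously on $\gamma$ in operator norm. It has a real and algebraically simple eigenvalue $\lambda_1(\gamma)$, with a nonnegative eigenfunction. All the other eigenvalues have a larger real part, and none of them has a nonnegative eigenfunction.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:PF}]
By \eqref{eq:ibp}, $A_\gamma$ is associated in $L^2(\varphi\,dx)$ with a closed sectorial form $a$ on $V$, which is $\int\varphi\,\partial u\,\partial\bar v$ plus lower order terms with bounded real coefficients. The space $V$ is compactly embedded in $L^2$, and both $a$ and $\varphi$ depend continuously on $\gamma$. This gives the first statement.

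For real $u\in V$, we have $u^\pm\in V$ and $a(u^+,u^-)=0$. Moreover, $\Gamma\setminus\cV_D$ is connected. Hence the semigroup $e^{-tA_\gamma}$ is positive and irreducible, see \cite[Chapter 2]{Ouhabaz}. It is also compact and holomorphic. The remaining statements are the Perron--Frobenius theorem for such semigroups, see \cite[Chapter C-III]{Nagel}.
\end{proof}

In particular, the eigenvalues which lie in a bounded region, counted with algebraic multiplicity, vary continuously with $\gamma$, see \cite[Section IV.3]{Kato}. The next lemma is the only place where the proof of the lower bound uses the topology.

\begin{lem}\label{lem:nodal}
If $\Gamma$ does not contain two disjoint cycles, then no eigenvalue of $A_\gamma$ other than $\lambda_1(\gamma)$ belongs to $(-\infty,0]$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:nodal}]
Let $\lambda\le0$ be such an eigenvalue and let $u$ be a real eigenfunction. By Lemma~\ref{lem:PF}, the open sets $\{u>0\}$ and $\{u<0\}$ are nonempty. Since they are disjoint, one of them contains no cycle, say the first. Let $\Omega$ be one of its components.

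Since $\Omega$ is a tree, there is a bounded continuous function $\Psi$ on $\Omega$ with $\partial\Psi=\partial\psi_\theta$. The function $z=e^\Psi u$ is continuous and positive in $\Omega$, and tends to $0$ at the boundary of $\Omega$, which is nonempty. It satisfies $\partial^2z=-\lambda z\ge0$ in the edges. It also satisfies the Kirchhoff conditions in $\Omega$, because $\partial\psi_\theta$ vanishes near the vertices.

Hence $z$ attains its maximum in $\Omega$. If a maximum point is inside an edge, then $z$ is constant near it by convexity. If it is a vertex $i$, then all the derivatives $\partial_jz(i)$ are nonpositive, hence zero, and convexity gives the same conclusion. So $z$ is constant in $\Omega$, a contradiction.
\end{proof}

We now use the scattering description of the spectrum, see \cite{KS}. For vectors $a=(a_{ij})$ indexed by ordered pairs of neighbors, set
\[
(U(k)a)_{ij}=e^{\ii k\ell_{ij}+\theta_{ij}}a_{ji},\qquad
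(Sa)_{ij}=\begin{cases}2\sum_lp_{il}a_{il}-a_{ij}&\text{if }i\notin\cV_D,\\-a_{ij}&\text{if }i\in\cV_D,\end{cases}
\]
and let $\Delta_\gamma(k)=\det(I-SU(k))$. There exists $\eta_0$ such that
\begin{equation}\label{eq:strip}
|\Delta_\gamma(k)|\ge1/2\qquad\text{for }\gamma\in\cG,\ \im k\ge\eta_0 .
\end{equation}

\begin{lem}\label{lem:res}
For $k\ne0$, the number $k^2$ is an eigenvalue of $A_\gamma$ if and only if $\Delta_\gamma(k)=0$. If $\gamma\in\cG$, $|k|\ge1$, $\im k\ge0$ and $|\Delta_\gamma(k)|\ge\delta>0$, then every solution of \eqref{eq:stat} satisfies
\[
|k|\,\|z\|_{L^\infty}+\|\partial z\|_{L^\infty}\le C\big(\|g\|_{L^2}+|h|\big),
\]
where $C$ depends only on $\Gamma$, $\cG$ and $\delta$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
On $\Gamma_{ij}$, with $y$ the distance to $i$, we can write
\[
z=z^0+e^{\psi_{ij}}a_{ij}e^{\ii ky}+e^{\psi_{ji}}a_{ji}e^{\ii k(\ell_{ij}-y)},\qquad
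z^0(y)=\frac1{2\ii k}\int_0^{\ell_{ij}}e^{\ii k|y-y'|}g(y')\,dy'.
\]
The function $e^{-\psi_{ij}}(z-z^0)$ has the value $a_{ij}+(Ua)_{ij}$ at $i$, and its derivative at $i$ in the direction of $j$ is $\ii k(a_{ij}-(Ua)_{ij})$. For $g=0$ and $h=0$, the vertex conditions therefore read $a=SUa$. This proves the first statement.

If $\im k\ge0$, then $|k||z^0|+|\partial z^0|\le C\|g\|_{L^2}$, and the vertex conditions give $|k|\,|(I-SU)a|\le C(\|g\|_{L^2}+|h|)$. The entries of $SU$ are bounded, so Cramer's rule gives the same bound for $|k|\,|a|$.
\end{proof}

By \eqref{eq:strip}, the square roots of the eigenvalues lie in the strip $|\im k|\le\eta_0$.

\begin{prop}\label{prop:gap}
Assume that $\Gamma$ does not contain two disjoint cycles. There exist a continuous function $\sigma:\cG\to(0,\infty)$, a number $\delta>0$ and an unbounded set $\cK\subset[1,\infty)$ such that $|\Delta_\gamma(k)|\ge\delta$ whenever
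\[
\gamma\in\cG,\qquad K\in\cK,\qquad\im k\ge0,\qquad\re(k^2)=(K+\sigma(\gamma))^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\varsigma(\lambda)=\big((|\lambda|+\re\lambda)/2\big)^{1/2}$ be the real part of the principal square root of $\lambda$. Set $\sigma_1=\varsigma(\lambda_1)=\max(\lambda_1,0)^{1/2}$. If $\lambda\neq\lambda_1$ is an eigenvalue, then $\varsigma(\lambda)>0$ by Lemma~\ref{lem:nodal}, and $\varsigma(\lambda)^2\ge\re\lambda>\lambda_1$ by Lemma~\ref{lem:PF}. Hence $\varsigma(\lambda)>\sigma_1$.

By \eqref{eq:strip}, the eigenvalues with $\varsigma(\lambda)\le R$ stay in a compact set, for any $R$. Since $\lambda_1$ is simple, it follows that $\sigma_1$ and
\[
\sigma_2=\min\Big(\sigma_1+1,\ \inf_{\lambda\ne\lambda_1}\varsigma(\lambda)\Big)
\]
are continuous on $\cG$, and that $\sigma_1<\sigma_2$. Let $\sigma=(\sigma_1+\sigma_2)/2$. By Lemma~\ref{lem:res}, $\Delta_\gamma$ does not vanish on the line $\re k=\sigma(\gamma)$. By compactness, there exists $\delta\in(0,1/2)$ such that
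\[
|\Delta_\gamma(k)|\ge2\delta\qquad\text{if }\gamma\in\cG,\ |\re k-\sigma(\gamma)|\le\delta,\ 0\le\im k\le\eta_0 .
\]

By Dirichlet's approximation theorem, there are arbitrarily large $K$ for which all the numbers $e^{\ii K\ell_{ij}}$ are as close to $1$ as we wish. Hence there is an unbounded set $\cK\subset[1+\eta_0^2/\delta,\infty)$ such that $|\Delta_\gamma(k+K)-\Delta_\gamma(k)|\le\delta$ for $K\in\cK$, $\gamma\in\cG$ and $\im k\ge0$.

Let $k$ be as in the statement. Since $\Delta_\gamma(-\bar k)=\overline{\Delta_\gamma(k)}$, we may assume that $\re k>0$. If $\im k\ge\eta_0$, we use \eqref{eq:strip}. Otherwise, the identity $(\re k)^2=(K+\sigma)^2+(\im k)^2$ gives $|\re k-K-\sigma|\le\eta_0^2/(2K)\le\delta$, and the two previous estimates apply.
\end{proof}

\section{Networks without two disjoint cycles}\label{sec:carl}

In this section, we assume that (H) holds and that $\Gamma$ does not contain two disjoint cycles. We apply Proposition~\ref{prop:gap} to the set $\cG$ defined by $p_{ij}\ge1/M$ and $|\theta_{ij}|\le M\ell_{ij}$. For an edge oriented from $i$ to $j$, set $\theta_{ij}(t)=\frac12\int_{\Gamma_{ij}}b(x,t)\,dx$. Let $\gamma(t)=(p(t),\theta(t))$, and for $K\in\cK$ define
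\[
\phi(t)=\int_0^t\big(K+\sigma(\gamma(s))\big)^2\,ds .
\]
Norms without a subscript are taken in $L^2(\Gamma\times\R)$.

\subsection{A Carleman estimate}

\begin{thm}\label{thm:carl}
There exist $C_0$ and $K_0$, depending only on $\Gamma$, $\cV_D$, $M$ and $\omega$, such that
\[
K\|e^\phi u\|\le C_0\|e^\phi Lu\|
\]
for all $K\in\cK$ with $K\ge K_0$ and all $u\in X(\R)$ with compact support in time.
\end{thm}

As in \cite{KZ1,KZ2}, we remove a regularized version of the drift by a multiplicative change of unknown. On a network, this produces the fluxes of Section~\ref{sec:stat}.

\begin{proof}[Proof of Theorem~\ref{thm:carl}]
Let $v=e^\phi u$. We use the norm
\[
[v]^2=\sum_{\text{edges}}\int_\R\int\big(K^2|v|^2+|\partial v|^2\big)\,d\mathfrak m\,dt,
\]
where $\mathfrak m$ is the Lebesgue measure on the closed edge plus a unit mass at each endpoint.

\emph{Step 1: Functions with small support in time.} Let $\eps\in(0,1)$ and $t_0\in\R$. Let $\tilde b$ be a mollification of $b(\cdot,t_0)$ on each edge, with $|\tilde b|\le M$. Let $\psi$ be the primitive of $\tilde b/2$ which vanishes at the initial point of each edge, let $\tilde\theta$ be its fluxes, and set $\tilde\gamma=(p(t_0),\tilde\theta)\in\cG$. By (H) and the uniform continuity of $\sigma$, we can choose $\tilde b$, and constants $C_\eps,\tau_\eps$ independent of $t_0$, such that $|\partial\tilde b|\le C_\eps$ and
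\begin{equation}\label{eq:freeze}
|b(\cdot,t)-\tilde b|+|p(t)-p(t_0)|+|\sigma(\gamma(t))-\sigma(\tilde\gamma)|\le\eps\qquad\text{for }|t-t_0|\le\tau_\eps .
\end{equation}

Assume that $u$ is supported in this time interval. Set $\Lambda=(K+\sigma(\tilde\gamma))^2$ and $z=e^\psi v$. Then $\partial^2z+\Lambda z-\partial_tz=g$, where
\[
g=e^\psi\Big(-e^\phi Lu+(\tilde b-b)\,\partial v+\big(\Lambda-\phi'-c+\partial^2\psi+(\partial\psi)^2\big)v\Big).
\]
Moreover, $z$ satisfies the vertex conditions in \eqref{eq:stat} for the parameter $\tilde\gamma$, with
\[
h_i=\sum_j\big(p_{ij}(t_0)-p_{ij}(t)\big)\partial_jv(i)+v(i)\sum_jp_{ij}(t_0)\,\partial_j\psi(i).
\]
Below, $C$ and $C_1$ are independent of $\eps$, $K$ and $t_0$. From \eqref{eq:freeze} we get $|\Lambda-\phi'|\le C\eps K$. After enlarging $C_\eps$, we obtain
\[
\|g\|+\|h\|_{L^2(\R)}\le C\|e^\phi Lu\|+C(\eps+C_\eps/K)[v].
\]

The Fourier transform in time of $z$ solves \eqref{eq:stat} with $k^2=\Lambda-\ii\tau$, where $\tau$ is the dual variable. We choose the root with $\im k\ge0$. Then $|k|\ge K$, and $|\Delta_{\tilde\gamma}(k)|\ge\delta$ by Proposition~\ref{prop:gap}. Lemma~\ref{lem:res} and Plancherel's theorem give $[z]\le C(\|g\|+\|h\|_{L^2(\R)})$. Since $[v]\le C[z]$, we conclude that
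\[
[v]\le C_1\|e^\phi Lu\|+C_1(\eps+C_\eps/K)[v].
\]
We now fix $\eps$ with $C_1\eps\le1/4$. For $K\ge4C_1C_\eps$, we get $[v]\le2C_1\|e^\phi Lu\|$.

\emph{Step 2: The general case.} Choose smooth functions $\zeta_n(t)$, supported in intervals of length $2\tau_\eps$, such that $\sum\zeta_n^2=1$ and $\sum(\zeta_n')^2$ is bounded. We have $\zeta_nu\in X(\R)$ and $L(\zeta_nu)=\zeta_nLu+\zeta_n'u$. By Step 1,
\[
K^2\|v\|^2\le\sum_n[\zeta_nv]^2\le C\|e^\phi Lu\|^2+C\|v\|^2 ,
\]
and the last term is absorbed for large $K$.
\end{proof}

\subsection{Lower bounds for the solutions}

Given $\tau>0$, set $I_n=(n\tau,(n+1)\tau)$ and $N_n=\|e^\phi u\|_{L^2(\Gamma\times I_n)}$.

\begin{lem}\label{lem:three}
Let $K\in\cK$ satisfy $K\ge\max(K_0,8C_0/\tau)$. If $u$ is a solution on the closure of $I_{n-1}\cup I_n\cup I_{n+1}$, then
\[
4N_n\le N_{n-1}+N_{n+1}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
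Apply Theorem~\ref{thm:carl} to $\zeta u$, where $\zeta=1$ on $I_n$, $\zeta$ is supported in $((n-1)\tau,(n+2)\tau)$, and $|\zeta'|\le2/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $\tau\le1/2$ and $n\ge1$ such that $u\not\equiv0$ on $\Gamma\times I_n$. Since $\phi'\ge K^2$, we have $N_n\ge N_{n-1}$ when $K\in\cK$ is large. Fix such a $K$, for which Lemma~\ref{lem:three} also applies. By induction, $N_{l+1}\ge3N_l$ for all $l\ge n$. Thus $N_l\ge N_n>0$ for $l\ge n$. The function $\phi'$ is bounded, and for large $t$ the interval $(t,t+1)$ contains some $I_l$ with $l\ge n$. The result follows.
\end{proof}

For solutions defined at all times, the estimate is uniform.

\begin{prop}\label{prop:back}
There exists $C$, depending only on $\Gamma$, $\cV_D$, $M$ and $\omega$, such that every bounded solution on $\R$ satisfies
\[
\|u\|_{L^2(\Gamma\times(-1,0))}\le C\|u\|_{L^2(\Gamma\times(0,1))}.
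\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
Take $\tau=1$ and fix $K$ as in Lemma~\ref{lem:three}. If $N_{-1}>N_0$, the lemma gives $N_{l-1}\ge3N_l$ for all $l\le-1$. This is impossible, because $u$ is bounded and therefore $N_l\to0$ as $l\to-\infty$. Hence $N_{-1}\le N_0$, and we conclude from $|\phi|\le(K+\max\sigma)^2$ on $[-1,1]$.
\end{proof}

\section{Networks with two disjoint cycles}\label{sec:ex}

In this section, all the edges have length one and $\cV_D$ is the set of all the leaves. We write $\cV^\circ=\cV\setminus\cV_D$. As in \cite{Miller,Meshkov,KZ2}, the solution is driven toward higher and higher frequencies. Here it follows a single continuous branch of eigenfunctions.

\subsection{Reduction to a problem at the vertices}

We look for smooth real functions $k$, $\xi_i$, $p_{ij}>0$ and $r_{ij}>0$ of $t\in\R$. We require that $\sum_jp_{ij}=1$, that $r_{ij}r_{ji}=1$, that $\xi_i=0$ on $\cV_D$, and that
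\begin{align}
&\sum_jp_{ij}r_{ij}\xi_j=\xi_i\cos k&&\text{for }i\in\cV^\circ,\label{eq:eig}\\
&\big(\xi_i\sin k,\ r_{ij}\xi_j-\xi_i\cos k\big)\ne(0,0)&&\text{for }i\sim j.\label{eq:nonzero}
\end{align}
When $\sin k\ne0$, condition \eqref{eq:nonzero} only says that $\xi$ does not vanish at both ends of an edge.

\begin{lem}\label{lem:real}
Assume that such functions exist, that $\xi$, $p$ and $r$ are $T$-periodic, and that $k(t+T)=k(t)+2\pi$. Then the conclusion of Theorem~\ref{thm:main}(ii) holds for these $p_{ij}$, with $\kappa=4\pi^2/(3T^2)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Adding a multiple of $2\pi$ to $k$, we may assume that $k\ge1$ for $t\ge0$. Let $E(t)=\exp(-\int_0^tk^2)$. On an edge oriented from $i$ to $j$, set
\begin{equation}\label{eq:ansatz}
u(y,t)=E(t)\,r_{ij}^{-\chi(y)}\big(\xi_i\sin(k(1-y))+r_{ij}\xi_j\sin(ky)\big).
\end{equation}
For every ordered pair of neighbors, we find
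\[
u(i)=E\,\xi_i\sin k,\qquad\partial_ju(i)=Ek\,(r_{ij}\xi_j-\xi_i\cos k).
\]
So $u(\cdot,t)\in V$, and \eqref{eq:eig} gives the Kirchhoff conditions.

By \eqref{eq:nonzero}, the bracket in \eqref{eq:ansatz} equals $a(t)\sin(ky+\alpha(t))$, where $a>0$ and $\alpha$ are smooth, and $a$ and $\alpha'$ are periodic. Thus $u=e^\Psi Z$, with $\Psi=\log a-\chi\log r_{ij}$ and $Z=E\sin(ky+\alpha)$. We have
\[
\partial_tZ=\partial^2Z+b_0\,\partial Z,\qquad b_0=\frac{k'y+\alpha'}{k}.
\]
It follows that $Lu=0$ for
\[
b=b_0-2\partial\Psi,\qquad c=\partial_t\Psi+(\partial\Psi)^2-\partial^2\Psi-b_0\,\partial\Psi .
\]
These coefficients and all their derivatives are bounded for $t\ge0$. Finally, $\|u(\cdot,t)\|_{L^2}$ is comparable to $E(t)$, and $k=2\pi t/T+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
On the octahedron, take $k=t$, $\xi_j=(-1)^j$, $p_{ij}=1/4$ and $r_{ij}=e^{\theta_{ij}}$, where
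\begin{equation}\label{eq:octa}
\theta_{j,j+2}=\operatorname{arcosh}(3+\cos t),\qquad\theta_{j,j+1}=\operatorname{arcosh}(3-\cos t),\qquad\theta_{ji}=-\theta_{ij}.
\end{equation}
The left hand side of \eqref{eq:eig} is $\frac14\xi_i\big(2(3+\cos t)-2(3-\cos t)\big)=\xi_i\cos t$. Condition \eqref{eq:nonzero} holds because $\xi_i=\pm1$ and $r_{ij}\ne1$. We apply Lemma~\ref{lem:real} with $T=2\pi$.
\end{proof}

\subsection{A combinatorial lemma}

On a general network, the signs of the $\xi_i$ have to change with time. A \emph{signing} is a map $s:\cV^\circ\to\{\pm1\}$, extended by $0$ to the leaves. A vertex is \emph{supported} by a neighbor which has the same sign. A signing is \emph{admissible} if every vertex of $\cV^\circ$ is supported. A \emph{move} flips the sign of one vertex, in such a way that the signing is admissible both before and after.

\begin{lem}\label{lem:comb}
A graph with two disjoint cycles has a bipartite subdivision, whose vertices we call even and odd, and on this subdivision there is a finite sequence of moves from a signing $s^0$ to a signing $s^1$, such that:
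\begin{itemize}
\item[(a)] each of the two sign classes of $s^0$ induces a connected subgraph which contains a cycle;
\item[(b)] the leaves are odd, and their neighbors are never flipped;
\item[(c)] for $s^1$, every odd vertex of $\cV^\circ$ has a neighbor of the opposite sign.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
We define the flips on pieces of the graph, in which all the vertices carry a sign, and then glue the pieces.

\emph{Step 1: Feeding a tree.} Consider a rooted tree whose ends all have the same depth $R\ge2$ and whose vertices all have the same sign. To \emph{feed} the tree is to perform the following round for $l=1,\dots,\lfloor R/2\rfloor$: flip the root, then flip one at a time the vertices of depth $1$, then those of depth $2$, and so on up to depth $R-2l$.

Before round $l$, the levels $0,\dots,R-2l+2$ have a common sign, and the deeper levels form consecutive pairs with a common sign. During the round, a vertex of depth between $1$ and $R-2l$ is supported by a child until it is flipped, and by its parent afterwards. The levels $R-2l+1$ and $R-2l+2$ support each other. So all the vertices other than the root remain supported.

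The last two levels are never flipped. At the end, the levels $R-2l$ and $R-2l+1$ have opposite signs for each $l$. In particular, every vertex of depth between $1$ and $R-1$ then has a neighbor of the opposite sign.

\emph{Step 2: The core.} Choose two disjoint cycles $C,C'$ and a path $B$ which joins them and meets them only at its endpoints $o\in C$ and $o'\in C'$. We call their union the core. For a large integer $n$, subdivide the core so that
\[
C=(o=c_0,\dots,c_{4n-1}),\qquad C'=(o'=c'_0,\dots,c'_{4n-1}),\qquad B=(o=b_0,\dots,b_{4n}=o'),
\]
and so that $c_{4n-2},c_{4n-1},c'_{4n-2},c'_{4n-1}$ are new vertices. The core is bipartite, and we declare $o$ to be odd. We start with the sign $+$ on $C$ and $-$ elsewhere, and proceed as follows.
\begin{enumerate}
\item Flip $o$, which is then supported by $b_1$, and flip $c_1$ and $c_2$. Now $c_1,c_2$ are negative and $c_{4n-2},c_{4n-1}$ are positive. So $o$ is supported in $C$ whatever its sign, and no vertex of $C$ depends on it.
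\item Flip $o,b_1,\dots,b_{4n-1}$, in this order. They become positive.
\item Feed the path $c'_0,\dots,c'_{4n-1}$. Its root $o'$ is supported by $b_{4n-1}$ when positive and by $c'_{4n-1}$ when negative. It is flipped $2n-1$ times and ends up positive. Now all of $B$ is positive.
\item Feed the path $B$, with root $o$. At the end, $o$ is positive and $b_1,b_2$ are negative.
\item Flip $o$. Now $c_0,c_1,c_2$ are negative and the rest of $C$ is positive. This situation occurs in the first round of feeding the path $c_0,\dots,c_{4n-1}$, and we complete that feeding. The root $o$ is supported by $b_1$ when negative and by $c_{4n-1}$ when positive. It ends up negative.
\end{enumerate}
Throughout, each vertex of the core is supported within the core. At the end, $o$ and $c_{4n-1}$ have opposite signs, and so do $o'$ and $c'_{4n-1}$. By Step 1, every vertex of the core has a neighbor of the opposite sign, except possibly $b_1$, which is even.

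Each original vertex of the core has been flipped at least once. A move can be undone and redone, so we may assume that each of them is flipped as many times as we wish.

\emph{Step 3: The rest of the graph.} Choose a spanning forest rooted at the original vertices of the core, and cut at its midpoint every edge which is neither in the core nor in the forest. The remaining part of the graph then consists of rooted trees $\mathcal T_a$ attached at vertices $a$ of the core. Their ends are cut points or leaves of the original graph.

Let $n_a$ be the number of flips of $a$, which we take larger than the height of $\mathcal T_a$. Subdivide $\mathcal T_a$ so that all its ends have the same depth $R\in\{2n_a,2n_a+1\}$, where $R$ is chosen so that the ends are even. Give $\mathcal T_a$ the initial sign of $a$. After each flip of $a$, complete the corresponding round of feeding in $\mathcal T_a$.

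The ends keep their signs and are supported by their parents. If the two ends which come from a cut edge have the same sign, we identify them. Otherwise, we join both to a new odd vertex, which has the sign $+$ at all times. To an end which was a leaf of the original graph, we attach one more edge, leading to an odd leaf.

The result is a bipartite subdivision of the original graph, and all the flips are moves. Properties (b) and (c) follow from Steps 1 and 2. For $s^0$, the positive class is connected and contains $C$, and the negative class is connected and contains $C'$. This proves (a).
\end{proof}

\subsection{Construction of the periodic data}

We now work on the subdivision given by Lemma~\ref{lem:comb}. We begin with the data at a time when $k=0$.

\begin{lem}\label{lem:start}
There exist positive numbers $d_{ij}=d_{ji}$ and $r^0_{ij}=1/r^0_{ji}$ such that
\[
\sum_jd_{ij}\big(r^0_{ij}s^0_j-s^0_i\big)=0\quad\text{for }i\in\cV^\circ,\qquad r^0_{ij}s^0_j\ne s^0_i\quad\text{for }i\sim j.
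\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
On the edges with $s^0_i\ne s^0_j$, set $d_{ij}=r^0_{ij}=1$. Let $\Omega$ be a sign class. For $i\in\Omega$, set $\beta_i=\sum_{j\notin\Omega}(1-s^0_is^0_j)$. We call $i$ a border vertex if $\beta_i>0$, that is, if $i$ has a neighbor outside $\Omega$. Such vertices exist, since the graph is connected.

We orient the edges of $\Omega$ so that every vertex has an outgoing edge and can be reached from a border vertex. To do so, repeatedly delete the vertices of degree one in $\Omega$. By (a), a nonempty connected graph $\Omega'$ of minimum degree at least two remains. Orient the deleted trees toward $\Omega'$. Their ends are border vertices, because they have degree at least two in the whole graph. Hence some vertex of $\Omega'$ is a border vertex or can be reached from one. Perform a depth-first search of $\Omega'$ from that vertex. Orient the edges of the search tree away from it, and orient the other edges from descendant to ancestor. This orientation has the required properties.

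Let $\deg^+i$ be the number of outgoing edges of $i$. The system
\[
Y_i=\beta_i+\frac12\sum_{j\to i}\frac{Y_j}{\deg^+j},\qquad i\in\Omega,
\]
is solved by a Neumann series, because the linear part has norm $1/2$ in $\ell^1$. All the $Y_i$ are positive, since every vertex can be reached from a border vertex. For $i\to j$, set $r^0_{ij}=2$ and $d_{ij}=Y_i/\deg^+i$. Then
\[
s^0_i\sum_jd_{ij}\big(r^0_{ij}s^0_j-s^0_i\big)=Y_i-\frac12\sum_{j\to i}\frac{Y_j}{\deg^+j}-\beta_i=0 .
\]
The second property is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We construct the functions required by Lemma~\ref{lem:real}, with $T=2$.

\emph{Step 1: Normalization.} Let $m=(m_{ij})$ be any family of positive numbers indexed by the ordered pairs of neighbors. Let $\rho(m)$ be the Perron root of the symmetric matrix $J_{ij}=\sqrt{m_{ij}m_{ji}}$, with $J_{ij}=0$ for $i\not\sim j$, and let $w$ be its positive eigenvector. Set
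\begin{equation}\label{eq:doob}
p_{ij}=\frac{J_{ij}w_j}{\rho\,w_i},\qquad r_{ij}=\sqrt{\frac{m_{ij}}{m_{ji}}}\;\frac{w_i}{w_j}.
\end{equation}
These quantities depend smoothly on $m$, and they satisfy $\sum_jp_{ij}=1$, $r_{ij}r_{ji}=1$ and $p_{ij}r_{ij}=m_{ij}/\rho$. Therefore, if
\begin{equation}\label{eq:m}
\sum_jm_{ij}\xi_j=\nu\,\xi_i\qquad\text{for }i\in\cV^\circ,
\end{equation}
then \eqref{eq:eig} holds with $\cos k=\nu/\rho(m)$. Note also that $\rho(m)\ge\max J_{ij}$.

For an admissible signing $s$ which takes both signs, let $\cM(s)$ be the set of all $m$ which satisfy \eqref{eq:m} with $\xi=s$ and $\nu=1$, and for which $\rho(m)>1$. Some vertex $i\in\cV^\circ$ has a positive neighbor $j^+$ and a negative neighbor $j^-$. Let $e=e(s)$ be the family with $e_{ij^+}=e_{ij^-}=1$ and all other entries zero. Adding $\tau e$ to $m$ preserves \eqref{eq:m}. The function $\tau\mapsto\rho(m+\tau e)$ has a positive derivative and tends to infinity. Hence any two elements of $\cM(s)$ are joined by a polygonal arc in $\cM(s)$: add a large multiple of $e$ to both, and interpolate linearly.

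\emph{Step 2: The initial arc.} With the numbers of Lemma~\ref{lem:start}, let $p^0_{ij}=d_{ij}/\sum_ld_{il}$ and $m^0_{ij}=p^0_{ij}r^0_{ij}$. Then \eqref{eq:m} holds with $\xi=s^0$ and $\nu=1$. The Perron vector is $w_i=(\sum_ld_{il})^{1/2}$, we have $\rho(m^0)=1$, and \eqref{eq:doob} gives back $p^0$ and $r^0$. For $t$ near $0$, we take
\[
m(t)=m^0+t^2e(s^0),\qquad\xi=s^0,\qquad\nu=1 .
\]
Then $m(t)\in\cM(s^0)$ for $t\ne0$. Moreover, $1-1/\rho=t^2G(t^2)$, where $G$ is smooth and $G(0)>0$. So $k(t)=2\arcsin\big(t\sqrt{G(t^2)/2}\big)$ is a smooth odd solution of $\cos k=1/\rho$. At $t=0$, condition \eqref{eq:nonzero} is the second property in Lemma~\ref{lem:start}.

\emph{Step 3: One arc for each move.} Consider a move from $s$ to $s'$ which flips $i_0$. Let $\xi$ run over the segment $[s,s']$, with $\nu=1$. Since both signings are admissible, each $i\in\cV^\circ\setminus\{i_0\}$ is supported by a neighbor $j(i)\ne i_0$, and $i_0$ has a positive neighbor $j^+$ and a negative neighbor $j^-$. For a small $\eps>0$ and a large $\Theta$, set
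\[
m_{i,j(i)}=1-\eps s_i\sum_{j\ne j(i)}\xi_j,\qquad m_{i_0j^-}=\Theta,\qquad m_{i_0j^+}=\Theta+\xi_{i_0}-\eps\sum_{j\ne j^\pm}\xi_j ,
\]
and let all the other entries be $\eps$. Then $m$ is positive, \eqref{eq:m} holds, and $\rho(m)>1$. By (b), $\xi$ never vanishes at both ends of an edge.

\emph{Step 4: The last arc.} For $\nu\in[-1,1]$, set $\xi_i=s^1_i$ at even vertices and $\xi_i=\nu s^1_i$ at odd vertices. If $i$ is even, admissibility allows us to choose positive $m_{ij}$, independent of $\nu$, with $\sum_jm_{ij}s^1_j=s^1_i$. If $i\in\cV^\circ$ is odd, then by (c) and admissibility it has neighbors of both signs. So there are positive $\bar m_{ij}$ with $\sum_j\bar m_{ij}s^1_j=0$. Let $j(i)$ support $i$, and set
\[
m_{ij}=\Theta\,\bar m_{ij}+\nu^2\,\mathbf 1_{j=j(i)} .
\]
If $i$ is a leaf, set $m_{ij}=1$. Then \eqref{eq:m} holds, and $\rho(m)>1$ if $\Theta$ is large. For $\nu=1$, we have $m\in\cM(s^1)$. Every edge has an even endpoint, where $\xi\ne0$ by (b).

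\emph{Step 5: Conclusion.} Join the arcs of Steps 2 to 4 by arcs in the sets $\cM(s)$, and reparametrize so that the path is flat at each junction. We obtain a smooth path $(m,\xi,\nu)(t)$, $0\le t\le1/2$. It is given by Step 2 near $t=0$, and by Step 4 with $\nu=1/2-t$ near $t=1/2$.

Let $\hat\xi$ be obtained from $\xi$ by changing the sign at the odd vertices. Since the graph is bipartite, $(m,\hat\xi,-\nu)$ satisfies \eqref{eq:m} whenever $(m,\xi,\nu)$ does. We extend the path to $[0,1]$ by
\[
(m,\xi,\nu)(t)=(m,\hat\xi,-\nu)(1-t),
\]
which agrees with Step 4 near $t=1/2$. We then extend it to an even function of period $2$, which is smooth by Step 2.

For $0<t<1$ we have $|\nu|<\rho$, so $k=\arccos(\nu/\rho)\in(0,\pi)$ is smooth and \eqref{eq:nonzero} holds. Extend $k$ so that it is odd and $k(t+2)=k(t)+2\pi$. By Step 2 and symmetry, $k$ is smooth at the integers, and \eqref{eq:nonzero} holds there too. With $p$ and $r$ given by \eqref{eq:doob}, Lemma~\ref{lem:real} applies.
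\end{proof}

\section{The nonlinear equation (Proof of Theorem~\ref{thm:nl})}\label{sec:nl}

\begin{proof}[Proof of the reduction in Theorem~\ref{thm:nl}]
Let $u_1,u_2\in\mathscr S$. Their difference $u$ is a bounded solution of \eqref{eq:lin} on $\R$, where $b$ and $c$ are the averages of $\partial_qf$ and $\partial_uf$ along the segment from $(u_2,\partial u_2)$ to $(u_1,\partial u_1)$. Assumptions (H) hold with $M$ and $\omega$ independent of $u_1$ and $u_2$.

We use the weighted energy estimates of \cite[Section 2]{ADLT}. By \eqref{eq:ibp}, the operator $A^0=-\varphi^{-1}\partial(\varphi\,\partial)$, with our vertex conditions, is self-adjoint in $L^2(\varphi\,dx)$ and has form domain $V$. We have
\[
\partial_tu+A^0u=(b-\partial\varphi/\varphi)\,\partial u+cu .
\]
Testing with $u$ and with $A^0u$ gives, in the norm $|\cdot|_\varphi$ of $L^2(\varphi\,dx)$,
\[
\frac d{dt}|u|_\varphi^2+|\partial u|_\varphi^2\le C|u|_\varphi^2,\qquad\frac d{dt}|\partial u|_\varphi^2\le C\big(|\partial u|_\varphi^2+|u|_\varphi^2\big).
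\]
These inequalities give the first and the last of the following estimates, and Proposition~\ref{prop:back} gives the second:
\begin{equation}\label{eq:equiv}
\|u(0)\|_{H^1}\le C\|u\|_{L^2(\Gamma\times(-1,0))}\le C'\|u\|_{L^2(\Gamma\times(0,1))}\le C_2\|u(0)\|_{L^2}.
\end{equation}

We conclude as in \cite{Rom00}. Let $(\zeta_n)$ be an orthonormal basis of $L^2(\Gamma)$ made of smooth functions with compact support in the open edges, and let $Pv=(\int_\Gamma v\zeta_n)_{n\le N}$. Since $V$ is compactly embedded in $L^2$, we can choose $N$ such that
\[
\|v\|_{L^2}\le|Pv|+\frac1{2C_2}\|v\|_{H^1}\qquad\text{for all }v\in V.
\]
Together with \eqref{eq:equiv}, this gives $\|u(0)\|_{H^1}\le2C_2|Pu(0)|$, which is the first assertion.

Along each solution $v\in\mathscr S$, we have $\frac d{dt}Pv=Q(v)$, where
\[
Q(v)_n=\int_\Gamma\big(v\,\partial^2\zeta_n+f(x,v,\partial v)\,\zeta_n\big).
\]
The map $Q$ is Lipschitz on $\mathscr A$ for the $H^1$ norm. Hence $Q\circ P^{-1}$ is Lipschitz on $P\mathscr A$, and we take for $F$ a Lipschitz extension of it to $\R^N$.
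\end{proof}

The idea of comparing the spectra at several equilibria, used below, comes from \cite{MSS}.

\begin{proof}[Proof of the obstruction in Theorem~\ref{thm:nl}]
Let $\gamma(s)$ be the parameter on the octahedron with $p_{ij}=1/4$ and with the fluxes \eqref{eq:octa} at time $s$. Let $\lambda_1(s),\lambda_2(s),\dots$ be the eigenvalues of $A_{\gamma(s)}$, listed by nondecreasing real part with algebraic multiplicity. Formula \eqref{eq:ansatz} shows that
\begin{equation}\label{eq:climb}
s^2\text{ is an eigenvalue of }A_{\gamma(s)}\text{ for every }s>0 .
\end{equation}
Since $\gamma$ is $2\pi$-periodic, each list is infinite. By Lemma~\ref{lem:PF} and \eqref{eq:strip}, the functions $\re\lambda_n(s)$ are continuous and periodic, and they tend to infinity with $n$.

Let $e_s\ge0$ be the normalized eigenfunction for $\lambda_1(s)$. It depends smoothly on $s$, because the eigenvalue is simple. It is positive everywhere. Indeed, at a zero of $e_s$ all its derivatives along the edges would vanish, by nonnegativity and the Kirchhoff conditions, and $e_s$ would vanish identically by uniqueness for the differential equation. Set
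\[
\beta(\cdot,s)=2\,\partial\psi_{\theta(s)}+2\,\partial e_s/e_s .
\]
Multiplication by $e_s$ preserves the standard Kirchhoff conditions, and
\[
e_s^{-1}\big(\lambda_1(s)-A_{\gamma(s)}\big)(e_sv)=\partial^2v+\beta(\cdot,s)\,\partial v .
\]

Choose $n_0$ such that $\re\lambda_{n_0}(0)>0$. Let $g$ be smooth, with $g=0$ on $[0,2\pi]$, $g(u)=-u$ for large $|u|$, and
\[
g(4\pi)=0,\qquad g'(4\pi)>\re\lambda_{n_0}(0)-\lambda_1(0).
\]
Take $f=\beta(x,u)q+g(u)$. Every zero $s$ of $g$ is a constant equilibrium, at which the linearized operator has the eigenvalues $\mu_n=\lambda_1(s)-\lambda_n(s)+g'(s)$.

Suppose that $n$ is a gap index. At the equilibrium $4\pi$ we have $\re\mu_{n_0}>0$, so $n\ge n_0$. The equilibria $s\in[0,2\pi]$ and periodicity give $\re\lambda_n(s)<\re\lambda_{n+1}(s)$ for all $s$. The midpoint $\Lambda(s)$ of these two numbers is therefore never an eigenvalue of $A_{\gamma(s)}$. But $\Lambda$ is continuous and bounded, and $\Lambda(0)>0$. So there exists $s>0$ with $\Lambda(s)=s^2$, which contradicts \eqref{eq:climb}.
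\end{proof}

\end{document}
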